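\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bX}{{\bf X}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}

\begin{document}

\title[Compatibility for boundary rational qKZ]
{A short proof of compatibility for \\ the boundary rational qKZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takeyama's theorem on differential equations
compatible with the boundary rational qKZ equation.
One identity for an involution shows that the differential operators
commute with an action of the affine Weyl group of type $C_{n}$
which contains the qKZ operators.
Their mutual commutativity follows from this symmetry,
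and only the diagonal entries of the curvature have to be examined.
\end{abstract}
\maketitle


\section{Introduction}

The aim of this paper is to simplify the proof of Takeyama's
compatibility theorem \cite[Theorem 3.3]{T}
for the boundary rational quantum Knizhnik-Zamolodchikov (qKZ) equation.

The unknown function $f(x\,|\,y)$ depends on
$x\in(\mathbb{C}^{\times})^{N}$ and $y\in\mathbb{C}^{n}$,
and its values lie in $V^{\otimes n}$ with $V=\mathbb{C}^{2N}$.
The equation reads
\begin{align*}
f(x\,|\ldots,y_{m}-c,\ldots)=Q_{m}(x\,|\,y)f(x\,|\,y)\qquad(1\le m\le n),
\end{align*}
where $Q_{m}$ is a product of rational $R$-matrices and two $K$-matrices.
It is a boundary version of the equation of Frenkel and Reshetikhin \cite{FR},
of the kind introduced by Cherednik \cite{C1}.
Write it as $\tau_{m}f=f$.
Takeyama found operators
$D_{a}=cx_{a}\,\partial/\partial x_{a}+L_{a}(x\,|\,y)$ $(1\le a\le N)$
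which can be added to the system compatibly, that is,
\begin{align*}
{\rm (i)}\ \ [\tau_{l},\tau_{m}]=0,\qquad
{\rm (ii)}\ \ [D_{a},\tau_{m}]=0,\qquad
{\rm (iii)}\ \ [D_{a},D_{b}]=0.
\end{align*}
The relation (i) is standard.
In \cite{T}, (ii) is obtained by carrying $L_{a}$ through the product $Q_{m}$.
This takes five conjugation formulas, the derivative of a $K$-matrix
and a final cancellation.
The relation (iii) rests on a separate calculation of $[L_{a},L_{b}]$,
which is not displayed there.

We prove all three relations without using any result of \cite{T}
(see Theorem \ref{thm:main}).
The operator $\tau_{m}$ is a word in $n+1$ involutions $\sigma_{i}$.
Once $L_{a}$ is written in closed form,
the single identity \eqref{eq:key} gives $[D_{a},\sigma_{i}]=0$
for the $R$-matrix and for both boundaries, and hence (ii).
Then we deduce (iii) from (ii).
A matrix which is polynomial in $y$ and commutes with the $\tau_{m}$
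is determined by its diagonal,
and the diagonal of $[D_{a},D_{b}]$ vanishes term by term.
Thus the commutator $[L_{a},L_{b}]$ is never expanded.

For the rational qKZ equation without boundary,
the corresponding theorem is due to Tarasov and Varchenko \cite{TV},
who also treat (ii) and (iii) by separate direct calculations;
see \cite{TL} for other Lie algebras.
For $N=n$ and on a subspace of $V^{\otimes n}$,
the present system is identified in \cite[Section 4]{T}
with a degeneration of a bispectral qKZ equation
in the sense of van Meer and Stokman \cite{MS}.
Related boundary operators for split symmetric pairs are studied in \cite{BK}.
We know of no proof of the full theorem other than that of \cite{T}.

Several ideas below are borrowed.
The action of the affine Weyl group is Cherednik's \cite{C1}
(see also \cite{SV} for type $C_{n}$).
The splitting of $L_{a}$ into one-site and two-site terms is taken from \cite{T},
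and Proposition \ref{prop:symmetry} takes the place of the conjugation formulas given there.
Lemma \ref{lem:reflection} uses a mechanism familiar from
the affine KZ equation \cite{C2}:
a simple reflection disturbs only one term of a sum over positive roots.
Okounkov and Smirnov \cite{OS} identify an operator through
its commutation with the qKZ operators,
and Lemma \ref{lem:rigidity} is an elementary instance of that principle.

The paper has two further sections.
In Section \ref{sec:qkz} we factorize the qKZ operators and recall why (i) holds.
In Section \ref{sec:diff} we put $L_{a}$ in closed form and prove (ii) and (iii).


\section{Boundary rational qKZ equation}\label{sec:qkz}

Fix integers $n,N\ge1$ and complex numbers $c\ne0$, $k$, $\alpha$, $\beta$.
No genericity is assumed.
The letters $a,b$ run over $\{1,\ldots,N\}$, and $p,q$ run over
$\{1,\ldots,N,\bar{1},\ldots,\bar{N}\}$,
with the conventions $\bar{\bar{a}}=a$ and $x_{\bar{a}}=x_{a}^{-1}$.
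Let $V$ have the basis $\{v_{p}\}$, and let $e_{pq}$ be the matrix units.
Superscripts as in $u^{(j)}$ and $u^{(i,j)}$ indicate the factors of $V^{\otimes n}$
on which $u$ acts.
All operators below have coefficients rational in $x$ and $y$,
and act on $V^{\otimes n}$-valued meromorphic functions.

Define $S,T,X\in{\rm End}(V)$ by
\begin{align*}
Sv_{p}=v_{\bar{p}},\qquad Tv_{p}=x_{p}^{-1}v_{\bar{p}},\qquad Xv_{p}=x_{p}v_{p}.
\end{align*}
Then $S^{2}=T^{2}=1$, $TS=X$ and $ST=X^{-1}$.
With $P$ the flip of $V^{\otimes2}$, put
\begin{align*}
R_{i,j}(\lambda)=\frac{\lambda+kP^{(i,j)}}{\lambda+k},\quad
K_{j}(\lambda)=\frac{\lambda T^{(j)}+\beta}{\lambda+\beta},\quad
K_{j}'(\lambda)=\frac{\lambda S^{(j)}+\alpha}{\lambda+\alpha}
\end{align*}
and
\begin{align*}
Q_{m}(x\,|\,y)={}&R_{m,m-1}(y_{m}-y_{m-1}-c)\cdots R_{m,1}(y_{m}-y_{1}-c)\,K_{m}(y_{m}-c/2)\\
&\times R_{1,m}(y_{1}+y_{m})\cdots R_{m-1,m}(y_{m-1}+y_{m})\\
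&\times R_{m,m+1}(y_{m}+y_{m+1})\cdots R_{m,n}(y_{m}+y_{n})\\
&\times K_{m}'(y_{m})\,R_{m,n}(y_{m}-y_{n})\cdots R_{m,m+1}(y_{m}-y_{m+1}).
\end{align*}
Let $\Delta_{m}$ be the shift $y_{m}\mapsto y_{m}-c$.
The qKZ operators are $\tau_{m}=\Delta_{m}^{-1}Q_{m}$.

To each $0\le i\le n$ we attach a reflection $r_{i}$ of $\mathbb{C}^{n}$,
an affine function $\lambda_{i}$, an involution $s_{i}$ of $V^{\otimes n}$
and a constant $k_{i}$:
\begin{align*}
\begin{array}{c|cccc}
 & r_{i} & \lambda_{i} & s_{i} & k_{i}\\ \hline
i=0 & y_{1}\mapsto-y_{1}-c & y_{1}+c/2 & T^{(1)} & \beta\\
0<i<n & y_{i}\leftrightarrow y_{i+1} & y_{i+1}-y_{i} & P^{(i,i+1)} & k\\
i=n & y_{n}\mapsto-y_{n} & -y_{n} & S^{(n)} & \alpha
\end{array}
\end{align*}
We let $r_{i}$ act on functions by $(r_{i}f)(x\,|\,y)=f(x\,|\,r_{i}y)$.
It anticommutes with $\lambda_{i}$ and commutes with every operator not involving $y$.
Set
\begin{align*}
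\sigma_{i}=\frac{\lambda_{i}s_{i}+k_{i}}{\lambda_{i}+k_{i}}\,r_{i}\qquad(0\le i\le n).
\end{align*}

\begin{lem}\label{lem:word}
For $1\le m\le n$ we have
\begin{align*}
\tau_{m}=(\sigma_{m-1}\cdots\sigma_{1})\,\sigma_{0}\,
(\sigma_{1}\cdots\sigma_{n-1})\,\sigma_{n}\,(\sigma_{n-1}\cdots\sigma_{m}).
\end{align*}
\end{lem}

\begin{proof}
The value of $\sigma_{i}f$ at $r_{i}y$ is obtained from that of $f$ at $y$ by applying
\begin{align*}
K_{1}(-y_{1}-c/2),\qquad P^{(i,i+1)}R_{i,i+1}(y_{i}-y_{i+1}),\qquad K_{n}'(y_{n})
\end{align*}
for $i=0$, $0<i<n$ and $i=n$, respectively.
Read the word from right to left.
The entry $y_{m}$ moves to the last place and becomes $-y_{m}$,
moves to the first place and becomes $y_{m}-c$, and returns to the $m$-th place.
The flips carry the $m$-th tensor factor along with it and cancel in the end.
The $R$- and $K$-matrices met on the way are the factors of $Q_{m}$, in order.
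\end{proof}

\begin{prop}\label{prop:qkz}
The operators $\tau_{1},\ldots,\tau_{n}$ commute.
\end{prop}

\begin{proof}
Assume $n\ge2$.
The $r_{i}$ generate the affine Weyl group $W$ of type $C_{n}$.
Its defining relations are $r_{i}^{2}=1$, commutativity for $|i-j|>1$,
and the braid relations between $r_{i}$ and $r_{i+1}$,
of length four for $i=0,n-1$ and of length three otherwise \cite[Section 4.6]{H}.
The word in Lemma \ref{lem:word} represents a translation in $W$.
So it suffices to see that the $\sigma_{i}$ satisfy these relations.

Only the braid relations are not immediate.
Move the $r_{i}$ to the right and cancel the denominators,
which agree on the two sides.
What remains are the Yang-Baxter and reflection equations
\begin{align*}
&(us+k)\bigl((u+v)t+k\bigr)(vs+k)=(vt+k)\bigl((u+v)s+k\bigr)(ut+k),\\
&(us+\kappa)\bigl((v+u)t+k\bigr)(vs+\kappa)\bigl((v-u)t+k\bigr)\\
&\qquad=\bigl((v-u)t+k\bigr)(vs+\kappa)\bigl((v+u)t+k\bigr)(us+\kappa)
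\end{align*}
for scalars $u,v,\kappa$ and involutions $s,t$
with $sts=tst$ and $stst=tsts$, respectively.
Both sides of the first equal
\begin{align*}
uv(u+v)\,sts+k(u+v)(u\,st+v\,ts)+k^{2}(u+v)(s+t)+kuv+k^{3}.
\end{align*}
The two sides of the second differ by reversal of words in $s,t$.
Reversal affects only $st$ and $ts$,
and these have the same coefficient $k\kappa v(u+v)$.
\end{proof}


\section{Compatible differential equations}\label{sec:diff}

\subsection{The differential operators}

Put $E_{pq}=e_{pq}+e_{\bar{p}\bar{q}}$ and
\begin{align*}
\bX_{pq}=\sum_{i<j}\left(e_{pq}^{(i)}E_{qp}^{(j)}+e_{\bar{q}\bar{p}}^{(i)}E_{pq}^{(j)}\right).
\end{align*}
The symbols $\overline{E}_{ab}$, ${\bf Y}_{ab}$, ${\bf Z}_{ab}$ of \cite{T}
are our $E_{a\bar{b}}$, $\bX_{a\bar{b}}$, $\bX_{\bar{b}a}$.
In this notation Takeyama's operators are
$D_{a}=c\partial_{a}+L_{a}$, where $\partial_{a}=x_{a}\,\partial/\partial x_{a}$ and
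\begin{align}
L_{a}={}&\sum_{j=1}^{n}\Bigl(y_{j}(e_{aa}-e_{\bar{a}\bar{a}})+2\alpha e_{a\bar{a}}
+2\,\frac{\alpha+\beta x_{a}}{x_{a}^{2}-1}E_{a\bar{a}}\Bigr)^{(j)}
\label{eq:def-L}\\
&+k\sum_{b<a}\Bigl[-\bX_{ba}+\frac{x_{a}(\bX_{ab}+\bX_{ba})}{x_{a}-x_{b}}\Bigr]
+k\sum_{b>a}\Bigl[\bX_{ab}+\frac{x_{b}(\bX_{ab}+\bX_{ba})}{x_{a}-x_{b}}\Bigr]
\nonumber\\
&+k\sum_{b=1}^{N}\Bigl[\bX_{a\bar{b}}+\frac{\bX_{a\bar{b}}+\bX_{\bar{b}a}}{x_{a}x_{b}-1}\Bigr].
\nonumber
\end{align}

Fix $a$, and set $h_{p}=h_{p}^{a}=\delta_{pa}-\delta_{p\bar{a}}$ and $H=\sum_{p}h_{p}e_{pp}$.
Define
\begin{align}
I&=\frac{2H}{X-X^{-1}}(\alpha T+\beta S)
=\sum_{p}(h_{p}-h_{\bar{p}})\,\frac{\alpha x_{p}+\beta}{x_{p}-x_{\bar{p}}}\,e_{p\bar{p}},
\label{eq:I}\\
M&=k\sum_{p\ne q}\mu_{pq}\,e_{pq}\otimes E_{qp},\qquad
\mu_{pq}=(h_{p}-h_{q})\,\frac{x_{p}}{x_{p}-x_{q}}.
\label{eq:M}
\end{align}

\begin{lem}\label{lem:closed}
We have $L_{a}=\sum_{j}y_{j}H^{(j)}+C$, where
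$C=\sum_{j}I^{(j)}+\sum_{i<j}M^{(i,j)}$.
\end{lem}

\begin{proof}
Only $p=a,\bar{a}$ contribute to \eqref{eq:I},
and they give the first line of \eqref{eq:def-L}.
In \eqref{eq:M} write
$h_{p}-h_{q}=(\delta_{pa}-\delta_{qa})+(\delta_{\bar{q}a}-\delta_{\bar{p}a})$.
In the second part substitute $(p,q)\mapsto(\bar{q},\bar{p})$,
which preserves $x_{p}/(x_{p}-x_{q})$. We get
\begin{align*}
\sum_{i<j}M^{(i,j)}=k\sum_{q\ne a}\frac{x_{a}\bX_{aq}+x_{q}\bX_{qa}}{x_{a}-x_{q}}.
\end{align*}
The summands with $q=b<a$, $q=b>a$ and $q=\bar{b}$
are the three square brackets in \eqref{eq:def-L}.
\end{proof}

\subsection{Compatibility}

\begin{thm}[Takeyama]\label{thm:main}
The operators $D_{1},\ldots,D_{N},\tau_{1},\ldots,\tau_{n}$ commute pairwise.
In particular $[D_{a},\Delta_{m}^{-1}Q_{m}]=0$, and the system
\begin{align*}
\Delta_{m}f=Q_{m}f\quad(1\le m\le n),\qquad D_{a}f=0\quad(1\le a\le N)
\end{align*}
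is compatible.
\end{thm}

We begin with the effect of the involutions $s_{i}$ on $C$. Put
\begin{align*}
\eta_{0}=H^{(1)},\qquad
\eta_{i}=\tfrac{1}{2}\bigl(H^{(i+1)}-H^{(i)}\bigr)\quad(0<i<n),\qquad
\eta_{n}=-H^{(n)}.
\end{align*}
Since $S$ and $T$ anticommute with $H$, we have $s_{i}\eta_{i}=-\eta_{i}s_{i}$ for all $i$.

\begin{lem}\label{lem:reflection}
For $0\le i\le n$ we have $s_{i}Cs_{i}-C=2k_{i}\eta_{i}s_{i}$.
\end{lem}

\begin{proof}
Both $S$ and $T$ commute with $H/(X-X^{-1})$.
From $TST-S=(X-X^{-1})T$ and $STS-T=-(X-X^{-1})S$ we therefore obtain
\begin{align}
TIT-I=2\beta HT,\qquad SIS-I=-2\alpha HS.
\label{eq:defect-I}
\end{align}
The coefficients of $M$ satisfy
\begin{align*}
\mu_{\bar{q}\bar{p}}=\mu_{pq},\qquad
(x_{q}/x_{p})\,\mu_{pq}=\mu_{\bar{p}\bar{q}},\qquad
\mu_{qp}-\mu_{pq}=h_{q}-h_{p}.
\end{align*}
By the first relation, $\sum\mu_{pq}\,e_{pq}\otimes e_{\bar{q}\bar{p}}$ commutes with $P$.
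Hence the third gives
\begin{align}
PMP-M=k\sum_{p,q}(h_{q}-h_{p})\,e_{pq}\otimes e_{qp}=k(1\otimes H-H\otimes1)P.
\label{eq:defect-M}
\end{align}
By the second relation and $Te_{pq}T=(x_{q}/x_{p})e_{\bar{p}\bar{q}}$,
conjugation by $T\otimes1$ exchanges the terms $(p,q)$ and $(\bar{p},\bar{q})$ of $M$.
So $M$ commutes with $T\otimes1$.
It also commutes with $1\otimes S$, because each $E_{qp}$ commutes with $S$.

It follows that $s_{0}$ commutes with every term of $C$ except $I^{(1)}$,
and $s_{n}$ with every term except $I^{(n)}$.
For $0<i<n$, conjugation by $s_{i}$ permutes the terms other than $M^{(i,i+1)}$.
The exceptional terms are covered by \eqref{eq:defect-I} and \eqref{eq:defect-M}.
\end{proof}

\begin{prop}\label{prop:symmetry}
For $0\le i\le n$ we have $[D_{a},\sigma_{i}]=0$.
\end{prop}

\begin{proof}
Write $r,\lambda,s,\eta,\kappa$ for $r_{i},\lambda_{i},s_{i},\eta_{i},k_{i}$, and decompose
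\begin{align*}
D_{a}=\Bigl(c\partial_{a}+\sum_{j}y_{j}H^{(j)}-\lambda\eta\Bigr)
+\bigl(C+\kappa\eta s\bigr)+\eta(\lambda-\kappa s).
\end{align*}
The first two summands commute with each of $r$, $s$ and $\lambda$, hence with $\sigma_{i}$.
For the second summand this is Lemma \ref{lem:reflection}.
In the first, subtracting $\lambda\eta$ removes $y_{n}H^{(n)}$ if $i=n$,
and replaces $y_{i}H^{(i)}+y_{i+1}H^{(i+1)}$ by
$\frac{1}{2}(y_{i}+y_{i+1})(H^{(i)}+H^{(i+1)})$ if $0<i<n$.
If $i=0$, it leaves $c(\partial_{a}-\frac{1}{2}H^{(1)})+\sum_{j>1}y_{j}H^{(j)}$,
and $[\partial_{a},T]=HT=[\frac{1}{2}H,T]$.

For the last summand, $s^{2}=1$, $s\eta=-\eta s$ and $r\lambda=-\lambda r$ give
\begin{align}
\eta(\lambda-\kappa s)\cdot(\lambda s+\kappa)r
=(\lambda^{2}-\kappa^{2})\,\eta sr
=(\lambda s+\kappa)r\cdot\eta(\lambda-\kappa s).
\label{eq:key}
\end{align}
Divide on the left by $\lambda+\kappa$ to finish the proof.
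\end{proof}

In the next lemma matrices are taken in the basis
$v_{\bp}=v_{p_{1}}\otimes\cdots\otimes v_{p_{n}}$.

\begin{lem}\label{lem:rigidity}
Let $F(x\,|\,y)\in{\rm End}(V^{\otimes n})$ be polynomial in $y$ and rational in $x$.
If $F$ commutes with $\tau_{1},\ldots,\tau_{n}$ and its diagonal entries vanish, then $F=0$.
\end{lem}

\begin{proof}
Suppose that $F\ne0$, and let $F_{d}\ne0$ be its homogeneous part of top degree $d$ in $y$.
By assumption
\begin{align*}
Q_{m}(x\,|\,y)F(x\,|\,y)=F(x\,|\ldots,y_{m}-c,\ldots)\,Q_{m}(x\,|\,y).
\end{align*}
Replace a generic $y$ by $ty$, divide by $t^{d}$ and let $t\to\infty$.
The $R$-matrices tend to $1$, so $Q_{m}$ tends to $T^{(m)}S^{(m)}=X^{(m)}$.
Thus $F_{d}$ commutes with $X^{(1)},\ldots,X^{(n)}$.
The joint eigenvalues $(x_{p_{1}},\ldots,x_{p_{n}})$ of these operators
are distinct for generic $x$, so $F_{d}$ is diagonal.
But its diagonal entries vanish, a contradiction.
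\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $\tau_{m}$ commute with each other by Proposition \ref{prop:qkz},
and with the $D_{a}$ by Lemma \ref{lem:word} and Proposition \ref{prop:symmetry}.
Consequently they commute with
\begin{align}
F=[D_{a},D_{b}]=c\bigl(\partial_{a}(L_{b})-\partial_{b}(L_{a})\bigr)+[L_{a},L_{b}],
\label{eq:curvature}
\end{align}
which is a matrix polynomial in $y$.
By Lemma \ref{lem:rigidity} it remains to show that the diagonal of $F$ is zero.

By \eqref{eq:I} and \eqref{eq:M}, $C$ is a sum of terms of the form
$(h^{a}_{p}-h^{a}_{q})\,e_{pq}^{(i)}\,\Theta$ with $p\ne q$,
where $\Theta$ does not depend on $a$ and acts only on the factors after the $i$-th.
This has two consequences.
First, the diagonal of $L_{a}$ is $\sum_{j}y_{j}H^{(j)}$.
It is independent of $x$, so the derivatives in \eqref{eq:curvature} have zero diagonal.
Second, if $\bp\ne\bq$ and $i=i(\bp,\bq)$ is the first place where they differ, then
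\begin{align*}
(L_{a})_{\bp\bq}=(h^{a}_{p_{i}}-h^{a}_{q_{i}})\,\phi_{\bp\bq}
\end{align*}
with $\phi_{\bp\bq}$ independent of $a$. Since $i(\bp,\bq)=i(\bq,\bp)$, we find
\begin{align*}
(L_{a}L_{b})_{\bp\bp}=(L_{a})_{\bp\bp}(L_{b})_{\bp\bp}
-\sum_{\bq\ne\bp}(h^{a}_{p_{i}}-h^{a}_{q_{i}})(h^{b}_{p_{i}}-h^{b}_{q_{i}})\,
\phi_{\bp\bq}\phi_{\bq\bp}.
\end{align*}
Every term is symmetric in $a$ and $b$.
Hence $[L_{a},L_{b}]$ has zero diagonal as well, and $F=0$.
\end{proof}

\begin{rem}
The operators $L_{a}$ do not involve $c$, and \eqref{eq:curvature} vanishes for every $c\ne0$.
So the identities $[L_{a},L_{b}]=0$ and $\partial_{a}(L_{b})=\partial_{b}(L_{a})$,
which are inputs in \cite{T}, come out here as consequences.
Lemma \ref{lem:rigidity} also characterizes $L_{a}$.
It is the only matrix, polynomial in $y$ and rational in $x$,
which has diagonal $\sum_{j}y_{j}H^{(j)}$
and for which $c\partial_{a}+L_{a}$ commutes with all the $\tau_{m}$.
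\end{rem}


\end{document}
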